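\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label={(\arabic*)}}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
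\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\St}{\mathsf{St}_\kk}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\cofib}{\mathsf{cofib}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\tw}[1]{\langle #1\rangle}

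\title{Spherical adjunctions and convolution:\\ a short proof of abelian 3d mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gammage, Hilburn, and Mazel-Gee identifies the 2-category of spherical functors with the 2-category of modules over a convolution category of coherent sheaves. We give a short proof, valid over any commutative ring spectrum. Pullback and pushforward along the origin of $\Aff^1/\GG_m$ define a functor from the stabilized free adjunction to integral kernels. By sorting monotone maps of finite ordinals in two ways, we show that this functor is fully faithful on each hom-category. The theorem follows on inverting the twists.

The argument uses no Dold--Kan correspondence, Smith ideals, Koszul duality, or prior theory of spherical functors. We also deduce the mirror theorem for all Gale dual toric cotangent stacks.
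\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The duality of gauge theories called \bit{3d mirror symmetry} \cite{IS} is expected to match two 2-categories of boundary conditions, one symplectic and one algebraic. Teleman formulated such equivalences for pure gauge theory \cite{Tel}. Gammage, Hilburn, and Mazel-Gee then treated abelian theories with matter \cite{GHM}, using the perverse schobers of \cite{KS} on the symplectic side. Their theorem has since been applied to hypertoric categories $\cO$ \cite{GH} and to root stacks \cite{GLO}.

In this paper we reprove their theorem by a direct comparison of the two sides. We state the results and outline the argument in \S\ref{subsec:overview}, and we compare it with earlier work in \S\ref{subsec:earlier}.

\subsection{Mathematical overview}\label{subsec:overview}

Fix a commutative ring or commutative ring spectrum $\kk$. Let $\St$ be the 2-category of small stable $\kk$-linear categories, and let $\Adj$ be the free adjunction.

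\begin{definition}[\cite{AL}]
An adjunction $L:\cC_\Phi\rightleftarrows\cC_\Psi:R$ in $\St$ is \bit{spherical} if both of its \bit{twists}
\[
T:=\fib(\id\xrightarrow{\eta}RL)
\qquad\text{and}\qquad
U:=\cofib(LR\xrightarrow{\varepsilon}\id)
\]
are equivalences. Such adjunctions span a full sub-2-category $\Sph\subset\Fun(\Adj,\St)$.
\end{definition}

On the algebraic side, let $i:0/\GG_m\hookrightarrow\Aff^1/\GG_m$ be the origin, and set
\[
Y:=\Aff^1/\GG_m,\qquad X:=\Aff^1/\GG_m\sqcup 0/\GG_m,\qquad \cA:=\Coh(X\times_YX).
\]
The category $\cA$ is monoidal under convolution. The following is the main theorem of \cite{GHM} (Theorem B there, together with Theorem A).

\begin{mainthm}[Theorem \ref{thm:main} and Corollary \ref{cor:corep}]\label{mainthm:A}
There is a canonical equivalence of 2-categories
\[
\Sph\simeq\Mod_\cA(\St),
\]
under which a spherical adjunction corresponds to a module structure on $\cC_\Phi\oplus\cC_\Psi$. The spherical adjunction $i^*\dashv i_*$ corepresents the functor $\cC\mapsto\cC_\Phi$.
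\end{mainthm}

The difficulty in such a statement is coherence: all of $\cA$ must be made to act, given only an adjunction. We avoid this by starting from the other side. The adjunction $i^*\dashv i_*$ is linear over $\Perf(Y)$, so it is classified by a functor
\[
J:\Adj_\kk\longrightarrow\Mod_{\Perf(Y)}(\St),
\]
where $\Adj_\kk$ is obtained from $\Adj$ by stabilizing its hom-categories. The relevant hom-categories of the target are the four blocks of $\cA$. Since $J$ is a functor of 2-categories, it already carries composition to convolution with all coherences. What remains is a \emph{property} of $J$, which can be checked on generators.

\begin{mainthm}[Propositions \ref{prop:ff} and \ref{prop:telescope}]\label{mainthm:B}
The functor $J$ is fully faithful on each hom-category. Every kernel in a block of $\cA$ enters the image of $J$ after composition with a sufficiently high power of the twist.
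\end{mainthm}

The only combinatorial input is Lemma \ref{lem:sort}, which consists of two short inductions. Theorem \ref{mainthm:A} is a formal consequence of Theorem \ref{mainthm:B}. Taking torus invariants, we then recover the general mirror theorem \cite[Theorems C and G]{GHM}.

\begin{mainthm}[Theorem \ref{thm:toric}]\label{mainthm:C}
Let $\kk=\CC$, and let $G\subset(\CC^\times)^n$ be a subtorus with quotient $F$. Put $X_G:=(\CC\sqcup0)^n/F^\vee$ and $Y_G:=\CC^n/F^\vee$. Then
\[
(\Sph^{\otimes n})^G\simeq\Mod_{\Coh(X_G\times_{Y_G}X_G)}(\St).
\]
\end{mainthm}

\subsection{Relation to earlier work}\label{subsec:earlier}

The proof in \cite{GHM} first identifies algebras with Smith ideals, using Lurie's Dold--Kan correspondence and a computation from \cite{MNN}. Kleisli adjunctions and monoidal localization then give the object corepresenting $\cC_\Phi$. The object corepresenting $\cC_\Psi$ comes from the Fourier transform of spherical functors, which rests on \cite{DKSS}. Finally, the endomorphisms of these two objects are matched with $\cA$ using \cite{BNP} and Koszul duality.

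The work closest to ours is that of Abell\'an and G\"odicke \cite{AG}. They promote the twists to a natural endomorphism of every adjunction, and show that its telescope is the universal sphericalization. They then describe the sphericalized representable adjunctions by filtered and graded spectra. For this they use equivalences of Dold--Kan type \cite{Wal}, which they prove compatible with the adjunction data. For the relation with coherent sheaves they refer to \cite{GHM}. They also report a similar description of the stabilized free adjunction by Hilburn.

Thus the shape of the hom-categories in Theorem \ref{mainthm:B} is known. Moreover, the telescope in Proposition \ref{prop:telescope}, and the way we map out of it, are the representable case of the construction in \cite{AG}. Our contribution is the use of the single functor $J$ and the direct proof that it is fully faithful. No equivalence of Dold--Kan type has to be constructed, and so none has to be checked against the adjunction or against convolution. We also need no natural twist endomorphism, because on a representable functor the Yoneda lemma supplies one.

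Some smaller ingredients are classical. Lemma \ref{lem:sort} is a fragment of the combinatorics behind the Dold--Kan theorem. The sequence \eqref{eq:tower} is a form of the Adams tower used in descent theory (see \cite{MNN}). Our description of kernels is the affine case of \cite{BFN,BNP}.

\subsection{Notation and conventions}

As in \cite{GHM}, ``category'' means $\infty$-category and ``2-category'' means $(\infty,2)$-category. The general results that we cite are stated in Appendix \ref{app}.

We write $\cV:=\Perf_\kk$, so that an object of $\St$ is a small stable category with a $\cV$-action. Idempotent completeness is not assumed. We write $\hom$ for the $\kk$-module of maps in an object of $\St$, and $\Hom$ for the hom-objects of a category enriched in $\St$. A set of objects \bit{generates} the smallest full stable subcategory that contains it and is closed under the $\cV$-action; retracts are not allowed. The free object of $\St$ on a category $I$ is denoted $\kk\{I\}$.

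For a graded object $N$ we write $N_w$ for its part of weight $w$, and we define $N\tw{w}$ by $N\tw{w}_v:=N_{v-w}$.

\section{The free adjunction}\label{sec:adj}

In this section we compute the maps between powers of the twist $T$ in the stabilized free adjunction.

\begin{notation}
The 2-category $\Adj$ has objects $\ell,r$, and its 1-morphisms are the words in $L:\ell\to r$ and $R:r\to\ell$. Put $M:=RL$. Then $\Adj(\ell,\ell)$ is the category $\bDelta_+$ of finite ordinals under ordinal sum, with $M^n$ corresponding to $\underline n:=\{1<\dots<n\}$. Likewise $\Adj(r,r)=\bDelta_+^\op$, with $(LR)^n$ corresponding to $\underline n$. The unit and the counit both correspond to the map $\underline0\to\underline1$.

Let $\Adj_\kk$ be the $\St$-enriched category with $\Adj_\kk(p,q):=\kk\{\Adj(p,q)\}$. It contains the universal twists, which sit in cofiber sequences
\[
T\xrightarrow{\ \tau\ }\id_\ell\xrightarrow{\ \eta\ }M
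\qquad\text{and}\qquad
LR\xrightarrow{\ \varepsilon\ }\id_r\longrightarrow U.
\]
An adjunction $\cC\in\Fun(\Adj,\St)$ extends uniquely to an enriched functor on $\Adj_\kk$. It has $\cC(\ell)=\cC_\Phi$ and $\cC(r)=\cC_\Psi$, and it is spherical exactly when it inverts $T$ and $U$.
\end{notation}

\begin{observation}\label{obs:tower}
Composing $\id_r\to U$ on the right with the powers of $U$ gives a sequence
\begin{equation}\label{eq:tower}
\id_r\longrightarrow U\longrightarrow U^2\longrightarrow\cdots,
\qquad
\fib(U^n\to U^{n+1})\simeq LRU^n.
\end{equation}
By the triangle identity, $\eta R$ is a section of $R\varepsilon$. Hence $R\to RU$ is null, and so each map in \eqref{eq:tower} becomes null after composing with $R$ on the left. The section also gives $\fib(R\varepsilon)\simeq\cofib(\eta R)\simeq\Sigma TR$. Therefore $RU\simeq\Sigma^2TR$, and $RU^n\simeq\Sigma^{2n}T^nR$.
\end{observation}

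\begin{lemma}\label{lem:sort}
The following hold in $\Adj_\kk$.
\begin{enumerate}
\item If $0\le a<b$, then $\hom(M^a,T^b)=0$ and $\hom(U^b,(LR)^a)=0$.
\item If $1\le b\le a$, then $\hom(T^a,M^b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sort the monotone maps $\underline a\to\underline n\sqcup\underline1$ by the number $c$ of elements sent into $\underline n$. This gives a bijection
\[
\bDelta_+(\underline a,\underline n\sqcup\underline1)\cong\coprod_{c=0}^a\bDelta_+(\underline c,\underline n),
\]
natural in $\underline n$. By the universal property of $\kk\{\bDelta_+\}$, it extends to an equivalence
\[
\hom(M^a,KM)\simeq\bigoplus_{c=0}^a\hom(M^c,K)
\]
for all $K\in\Adj_\kk(\ell,\ell)$. The map $K\eta:K\to KM$ induces the inclusion of the summand $c=a$. Taking its fiber, we find
\[
\hom(M^a,KT)\simeq\Sigma^{-1}\bigoplus_{c=0}^{a-1}\hom(M^c,K).
\]
With $K=T^{b-1}$, the first claim follows by induction on $b$. The second claim is the same statement read in $\Adj_\kk(r,r)\simeq\Adj_\kk(\ell,\ell)^\op$, where $LR$ and $U$ correspond to $M$ and $T$.

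(2) Sort the monotone maps $\underline n\sqcup\underline1\to\underline b$ by the value $c$ of the last element. In the same way, we obtain
\[
\hom(KM,M^b)\simeq\bigoplus_{c=1}^b\hom(K,M^c).
\]
Restriction along $K\eta$ maps this to $\hom(K,M^b)$, and is the identity on the summand $c=b$. Taking its cofiber, we find
\[
\hom(KT,M^b)\simeq\Sigma\bigoplus_{c=1}^{b-1}\hom(K,M^c).
\]
With $K=T^{a-1}$, the claim follows by induction on $a$.
\end{proof}

\begin{corollary}\label{cor:homs}
The objects $T^n$ for $n\ge0$ generate $\Adj_\kk(\ell,\ell)$. If $a<b$, then $\hom(T^a,T^b)=0$. If $a\ge b$, then the maps
\begin{equation}\label{eq:zigzag}
\hom(T^a,T^b)\xrightarrow{\ (\tau^b)_*\ }\hom(T^a,\id_\ell)\xleftarrow{\ (\tau^a)^*\ }\hom(\id_\ell,\id_\ell)=\kk
\end{equation}
are equivalences.
\end{corollary}

\begin{proof}
The cofiber sequence $T\to\id_\ell\to M$ shows that $T^0,\dots,T^n$ and $M^0,\dots,M^n$ generate the same subcategory. This gives the first claim, and the second follows from Lemma \ref{lem:sort}(1).

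The map $\tau^n:T^n\to\id_\ell$ is the composite of the maps $T^c\tau$ for $0\le c<n$, whose cofibers are the objects $T^cM$. So $\cofib(\tau^n)$ lies in the subcategory generated by $M^1,\dots,M^n$. The left map in \eqref{eq:zigzag} is therefore an equivalence by Lemma \ref{lem:sort}(2). The right map is an equivalence because there are no maps $\underline c\to\underline0$ for $c\ge1$.
\end{proof}

\section{Spherical adjunctions and convolution}\label{sec:sph}

We now describe $\cA$ by generators, compare it with $\Adj_\kk$, and deduce the main theorem.

\subsection{Kernels}\label{subsec:kernels}

The category $\QCoh(Y)$ consists of graded modules over $\kk[x]$, where $x$ has weight $-1$. The origin is cut out by the augmentation $\kk[x]\to\kk$, whose fiber is $x:\kk[x]\tw{-1}\to\kk[x]$. (For ring spectra, see \cite[\S\S3.1--3.2]{Rot}.)

\begin{notation}
Write $X_\ell:=Y$ and $X_r:=0/\GG_m$. These are affine over $Y$, with algebras of functions $\cO_\ell:=\kk[x]$ and $\cO_r:=\kk$. We regard $E_p:=\Perf(X_p)$ and $E:=E_\ell\oplus E_r=\Perf(X)$ as objects of $\Mod_{\Perf(Y)}(\St)$, and we put
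\[
\cB(p,q):=\Hom(E_p,E_q).
\]
\end{notation}

By \ref{fact:modules}, colimit-preserving $\QCoh(Y)$-linear functors $\QCoh(X_p)\to\QCoh(X_q)$ are the same as $(\cO_q,\cO_p)$-bimodules in $\QCoh(Y)$, that is, objects of $\QCoh(X_q\times_YX_p)$. We call these \bit{kernels}. Composition of functors is the relative tensor product of bimodules, which is convolution.

A kernel belongs to $\cB(p,q)$ when its functor preserves perfect objects, that is, when it is perfect over $\cO_q$. It is equivalent to ask that it be perfect over $\kk[x]$: indeed, $\kk$ is perfect over $\kk[x]$, and a graded $\kk$-module $V$ is a retract of $i^*i_*V$. Over a field this says exactly that the kernel is coherent, since $X_q\times_YX_p$ is finite over the smooth stack $Y$. For general $\kk$ it is the meaning of $\Coh$, in agreement with the identifications used in \cite{GHM}. Thus
\[
\cA=\Coh(X\times_YX)\simeq\End(E)=\bigoplus_{p,q}\cB(p,q)
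\]
as monoidal categories.

By the projection formula, $i^*:E_\ell\rightleftarrows E_r:i_*$ is an adjunction in $\Mod_{\Perf(Y)}(\St)$. By \ref{fact:adj}, it is classified by an enriched functor
\[
J:\Adj_\kk\longrightarrow\Mod_{\Perf(Y)}(\St),\qquad J(p)=E_p.
\]
For the rest of this subsection we omit $J$ from the notation.

\begin{observation}\label{obs:kernels}
The kernels $L$, $R$, and $\id_r$ are each a copy of $\kk$ in weight $0$. The map $\tau:T\to\id_\ell$ is $x:\kk[x]\tw{-1}\to\kk[x]$, so $T\simeq\id_\ell\tw{-1}$. The kernel $LR=\kk\otimes_{\kk[x]}\kk$ is the free bimodule on one generator. So for $N\in\cB(r,r)$, Observation \ref{obs:tower} gives
\begin{equation}\label{eq:free}
\hom(LRU^n\tw{w},N)\simeq\hom(\Sigma^{2n}LR\tw{w-n},N)\simeq\Sigma^{-2n}N_{w-n}.
\end{equation}
Composition with $R$ on the left forgets a module structure, so it is conservative and preserves colimits of kernels. It turns \eqref{eq:tower} into a sequence of null maps. Hence $\colim_nU^n=0$ in $\QCoh(X_r\times_YX_r)$, and therefore
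\begin{equation}\label{eq:complete}
\lim_n\hom(U^n\tw{w},N)=0.
\end{equation}
\end{observation}

\begin{lemma}\label{lem:gen}
Let $u_{pq}\in\{\id_\ell,L,R,\id_r\}$ be the shortest word from $p$ to $q$. The kernels $u_{pq}\tw{w}$ for $w\in\ZZ$ generate $\cB(p,q)$. Moreover $U\simeq\Sigma^2\id_r\tw{-1}$, so that $i^*\dashv i_*$ is spherical.
\end{lemma}

\begin{proof}
The categories $\cB(\ell,r)$ and $\cB(r,\ell)$ consist of the graded $\kk$-modules with finitely many nonzero weight spaces, all perfect. For these the claim is clear.

Let $N$ be a nonzero object of $\cB(\ell,\ell)=\Perf(Y)$. It has a highest nonzero weight $w$, and $N_w\simeq(i^*N)_w$ is perfect. The map $N_w\otimes\kk[x]\tw{w}\to N$ becomes, after applying $i^*$, the inclusion of the summand of weight $w$. We pass to its cofiber and induct on the number of nonzero weights of $i^*N$.

Let $N$ be a nonzero object of $\cB(r,r)$. It has finitely many nonzero weight spaces, all perfect; let $w$ be the lowest weight. The module \eqref{eq:free} vanishes for $n\ge1$, so the tower in \eqref{eq:complete} is constant from $n=1$ on. Hence $\hom(U\tw{w},N)=0$, and
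\[
\hom(\id_r\tw{w},N)\xrightarrow{\ \varepsilon^*\ }\hom(LR\tw{w},N)\simeq N_w
\]
is an equivalence. The resulting evaluation map $N_w\otimes\id_r\tw{w}\to N$ is an equivalence in weight $w$, and its source vanishes in all other weights. We pass to its cofiber and induct on the number of nonzero weights of $N$.

Finally, $RU\simeq\Sigma^2R\tw{-1}$ shows that $U$ is a copy of $\Sigma^2\kk$ in weight $-1$. For $N=U$, the evaluation map above is thus an equivalence $\Sigma^2\id_r\tw{-1}\simeq U$.
\end{proof}

\subsection{Comparison with the free adjunction}

\begin{proposition}\label{prop:ff}
For all $p,q\in\{\ell,r\}$, the functor $J:\Adj_\kk(p,q)\to\cB(p,q)$ is fully faithful.
\end{proposition}

\begin{proof}
Call $K\in\Adj_\kk(p,q)$ \emph{good} if $\hom(K,K')\to\hom(JK,JK')$ is an equivalence for every $K'$. The good objects are closed under finite limits and colimits and under the $\cV$-action. It therefore suffices to show that every word in $L$ and $R$ is good.

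\emph{Step 1: the words $M^n$.} The module $\hom(JT^a,JT^b)$ is the part of $\kk[x]$ of weight $b-a$. It vanishes if $a<b$. If $a\ge b$, the counterpart of \eqref{eq:zigzag} in $\cB(\ell,\ell)$ is the pair of equivalences
\[
\kk\cdot x^{a-b}\xrightarrow{\ x^b\ }\kk\cdot x^a\xleftarrow{\ x^a\ }\kk,
\]
and $J$ induces the identity on the last term. By Corollary \ref{cor:homs}, $J$ is an equivalence on each $\hom(T^a,T^b)$. Since the $T^n$ generate, every object of $\Adj_\kk(\ell,\ell)$ is good.

\emph{Step 2: the words $LM^n$, $M^nR$, and $LM^nR$.} The adjunction gives equivalences
\[
\hom(LK,K')\simeq\hom(K,RK')
\qquad\text{and}\qquad
\hom(KR,K')\simeq\hom(K,K'L),
\]
and $J$ respects them. So if $K$ is good, then $LK$ and $KR$ are good whenever they are defined.

\emph{Step 3: the word $\id_r$.} Fix $K'\in\Adj_\kk(r,r)$, and put
\[
Z_n:=\fib\bigl(\hom(U^n,K')\to\hom(JU^n,JK')\bigr).
\]
By Step 2, all objects of $\Adj_\kk(r,\ell)$ are good, and hence so are the fibers $LRU^n$ in \eqref{eq:tower}. Thus each map $Z_{n+1}\to Z_n$ is an equivalence, and $Z_0\simeq\lim_nZ_n$. Now $\hom(U^n,K')=0$ for $n\gg0$ by Lemma \ref{lem:sort}(1), and $\lim_n\hom(JU^n,JK')=0$ by \eqref{eq:complete}. So $Z_0=0$.
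\end{proof}

\begin{remark}
Step 1 identifies $\kk\{\bDelta_+\}$ monoidally with the category generated by the $\kk[x]\tw{w}$ for $w\le0$. Under the Rees correspondence this is $\kk\{\ZZ_{\le0}\}$. An equivalence of this kind underlies the theorem on Smith ideals in \cite[\S1]{GHM}; here it appears as a by-product.
\end{remark}

\begin{notation}
For $p\in\{\ell,r\}$, put $H_p:=\Adj_\kk(p,-)$ and $P_p:=\Hom(E_p,J(-))$. These are objects of $\Fun(\Adj,\St)$, and $P_p(q)=\cB(p,q)$. Put $t_\ell:=T$ and $t_r:=U$, and let $\rho:H_p\to H_p$ be precomposition with $t_p$.
\end{notation}

\begin{proposition}\label{prop:telescope}
The map $J:H_p\to P_p$ extends to an equivalence
\[
\colim\bigl(H_p\xrightarrow{\ \rho\ }H_p\xrightarrow{\ \rho\ }\cdots\bigr)\xrightarrow{\ \sim\ }P_p.
\]
\end{proposition}

\begin{proof}
The kernel $Jt_p$ is a suspension of $\id_p\tw{-1}$, so it is invertible. Define $f_n:H_p\to P_p$ by $f_n(K):=JK\circ(Jt_p)^{-n}$. The equivalences $f_{n+1}\rho\simeq f_n$ determine a map out of the colimit, since a cocone on a sequence needs no further data.

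We check that this map is an equivalence at each $q$, where the colimit is a filtered colimit of underlying categories. Each $f_n$ is fully faithful by Proposition \ref{prop:ff}, so the map is fully faithful. Its image contains $f_n(u_{pq}t_p^m)$ for all $m,n\ge0$, and this object is a suspension of $u_{pq}\tw{n-m}$. By Lemma \ref{lem:gen}, the map is essentially surjective.
\end{proof}

\begin{corollary}\label{cor:corep}
For every spherical adjunction $\cC$, evaluation at $\id_{E_p}$ is an equivalence
\[
\Hom(P_p,\cC)\xrightarrow{\ \sim\ }\cC(p).
\]
In particular, $P_\ell=(i^*\dashv i_*)$ corepresents $\cC\mapsto\cC_\Phi$ on $\Sph$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:telescope} and the Yoneda lemma \ref{fact:yoneda}, the source is the limit of the tower $\cdots\to\cC(p)\to\cC(p)$ whose maps are the twist $\cC(t_p)$. Evaluation at $\id_{E_p}$ is the projection to the last term. The twist is invertible, so this projection is an equivalence.
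\end{proof}

\subsection{The spectral description}

Let $P:=\Hom(E,J(-))=P_\ell\oplus P_r$. Precomposition makes $P$ a right module over $\cA=\End(E)$ in $\Fun(\Adj,\St)$. By \ref{fact:modules}, we obtain an adjunction
\[
\Theta:=P\otimes_\cA(-)\ :\ \Mod_\cA(\St)\rightleftarrows\Fun(\Adj,\St)\ :\ \Hom(P,-)
\]
whose left adjoint is $\St$-linear.

\begin{theorem}\label{thm:main}
The functor $\Theta$ is an equivalence of 2-categories from $\Mod_\cA(\St)$ onto $\Sph$. Its inverse sends $\cC$ to $\Hom(P,\cC)\simeq\cC_\Phi\oplus\cC_\Psi$.
\end{theorem}

\begin{proof}
Let $\cM$ be an $\cA$-module. The adjunction $\Theta\cM$ is the image of $i^*\dashv i_*$ under the enriched functor $\Hom(E,-)\otimes_\cA\cM$. Enriched functors preserve twists, so $\Theta\cM$ is spherical.

Let $\pi_q:E\to E_q$ be the projection, and let $e_q\in\cA$ be the corresponding projector. We have $\cA=P(\ell)\oplus P(r)$ as right $\cA$-modules. Hence
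\[
\cM\simeq(\Theta\cM)(\ell)\oplus(\Theta\cM)(r),
\]
and $m\mapsto\pi_q\otimes m$ identifies the summand $e_q\cM$ with $(\Theta\cM)(q)$. In particular, $\Theta$ is conservative.

Now let $\cC$ be spherical, and take $\cM=\Hom(P,\cC)$. Then $e_q\cM=\Hom(P_q,\cC)$. The counit $\Theta\cM\to\cC$ sends $\pi_q\otimes\varphi$ to $\varphi(\pi_q)$, and $\pi_q\in P(q)$ is the object $\id_{E_q}$ of the summand $P_q(q)$. So at $q$ the counit is the map of Corollary \ref{cor:corep}, which is an equivalence.

It follows that every spherical adjunction is in the image of $\Theta$. By the triangle identity, it also follows that $\Theta$ carries the unit at any module to an equivalence. As $\Theta$ is conservative, the unit is an equivalence. So $\Theta$ is fully faithful on mapping spaces. Since it commutes with tensoring by objects of $\St$, it is an equivalence on the enriched hom-objects as well.
\end{proof}

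\section{Torus invariants}\label{sec:toric}

In this section we take $\kk=\CC$, as in \cite[\S3]{GHM}, and we deduce Theorem \ref{mainthm:C}.

\begin{notation}
Let $D:=(\CC^\times)^n$, and fix a subtorus $G\subset D$ with quotient $F$. The lattice $\ZZ^n=\pi_1D$ is the character lattice of $D^\vee$. Its sublattice $\Lambda:=\pi_1G$ consists of the characters that are trivial on $F^\vee\subset D^\vee$. We write $\cR:=\kk\{\Lambda\}=\Perf(BG^\vee)$, and $\cR\to\cV$ for the augmentation. With $X_G$ and $Y_G$ as in Theorem \ref{mainthm:C}, we put
\[
\cA_G:=\Coh(X_G\times_{Y_G}X_G).
\]
\end{notation}

We first recall the action of $G$. Tensor powers of $\Sph$ are taken among presentable $\St$-modules, so Theorem \ref{thm:main} and \ref{fact:modules} give $\Sph^{\otimes n}\simeq\Mod_{\cA^{\otimes n}}(\St)$. The algebra $\cA^{\otimes n}$ is linear over $\Perf(Y)^{\otimes n}$, and hence over $\cR$, with $\lambda\in\Lambda$ acting by $\tw{\lambda}$. Thus $\Sph^{\otimes n}$ is a module over $\cW:=\Mod_\cR(\St)$.

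As a topological group, $G\simeq B\Lambda$. So $\cW\simeq\Fun(B\Lambda,\St)$, with its convolution product, is the group algebra of $G$ over $\St$, and its augmentation is $\cV\otimes_\cR(-)$. A $\cW$-module structure is therefore the same as a $G$-action. This is the Fourier transform by which \cite[\S3.3]{GHM} defines the action on $\Sph^{\otimes n}$. For $n=1$ and $G=D$, Observation \ref{obs:kernels} and Lemma \ref{lem:gen} show that the loop $-1$ acts by $T$ on $\cC_\Phi$ and by $\Sigma^{-2}U$ on $\cC_\Psi$.

\begin{lemma}\label{lem:deeq}
There is a monoidal equivalence $\cV\otimes_\cR\cA^{\otimes n}\simeq\cA_G$.
\end{lemma}

\begin{proof}
Put $W:=(\CC\sqcup0)\times_\CC(\CC\sqcup0)$, so that $\cA=\Coh(W/\CC^\times)$ and $\cA_G=\Coh(W^n/F^\vee)$. As in \S\ref{subsec:kernels}, $\cA_G$ is the category of $\Perf(Y_G)$-linear endofunctors of $\Perf(X_G)$. Base change along $Y_G\to Y^n$ gives an $\cR$-linear monoidal functor $\cA^{\otimes n}\to\cA_G$, which on kernels is the external product. Since $\cR$ acts on $\cA_G$ through its augmentation, we obtain a monoidal functor $\cV\otimes_\cR\cA^{\otimes n}\to\cA_G$.

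\emph{Full faithfulness.} The source is generated by pure tensors. The category $\Ind(\cV)$ consists of the modules in $\Ind(\cR)$ over the algebra $\bigoplus_{\lambda\in\Lambda}\lambda$. By \ref{fact:modules}, the Ind-completion of the source is then the category of modules over this algebra in $\Ind(\cA^{\otimes n})$. On pure tensors, our functor therefore induces the natural map
\begin{equation}\label{eq:kunneth}
\bigoplus_{\lambda\in\Lambda}\ \bigotimes_{j=1}^n\hom_\cA(N_j,N'_j\tw{\lambda_j})
\longrightarrow
\hom_{W^n/F^\vee}(\boxtimes_jN_j,\boxtimes_jN'_j).
\end{equation}
Both sides make sense for all quasicoherent $N_j$. If $N_j=\cO_W\tw{m_j}$ for each $j$, then both sides are the sum of the weight spaces of $\bigotimes_jN'_j$ over the coset $m+\Lambda$. So \eqref{eq:kunneth} is an equivalence whenever the $N_j$ are perfect.

A coherent $N_j$ receives maps from perfect complexes with arbitrarily highly connective cofibers. The $N'_j$ are bounded, so these replacements change the two sides of \eqref{eq:kunneth} only in arbitrarily low homological degrees, uniformly in $\lambda$. Hence \eqref{eq:kunneth} is an equivalence for all coherent $N_j$.

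\emph{Essential surjectivity.} Each component of $W^n$ is a product of copies of $\CC$, a point, and $\CC[-1]$. Its classical truncation is an affine space $\CC^d$. Filtering by cohomology sheaves, we see that $\cA_G$ is generated by the coherent sheaves on the stacks $\CC^d/F^\vee$.

Such a sheaf has a finite resolution by finite sums of character twists of $\cO_{\CC^d}$. To see this, homogenize an equivariant presentation using a new invariant variable $s$. The minimal graded free resolution of the cokernel is equivariant, and it is finite by Hilbert's syzygy theorem. Now set $s=1$, which is exact on graded modules. Finally, every character of $F^\vee$ extends to $D^\vee$, so each twist of $\cO_{\CC^d}$ is an external product of objects of $\cA$.
\end{proof}

\begin{theorem}\label{thm:toric}
There is an equivalence of 2-categories $(\Sph^{\otimes n})^G\simeq\Mod_{\cA_G}(\St)$.
\end{theorem}

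\begin{proof}
The $G$-invariants of a $\cW$-module $\cX$ are the colimit-preserving $\cW$-linear functors from the trivial module $\St\simeq\Mod_\cV(\cW)$ to $\cX$. By \ref{fact:modules}, these form $\Mod_\cV(\cX)$. For $\cX=\Sph^{\otimes n}\simeq\Mod_{\cA^{\otimes n}}(\cW)$, we obtain
\[
(\Sph^{\otimes n})^G\simeq\Mod_\cV\bigl(\Mod_{\cA^{\otimes n}}(\cW)\bigr)\simeq\Mod_{\cV\otimes_\cR\cA^{\otimes n}}(\St).
\]
We conclude by Lemma \ref{lem:deeq}.
\end{proof}

For $n=1$ and $G=\CC^\times$, this identifies $\Sph^{S^1}$ with modules over $\Coh((\CC\sqcup0)\times_\CC(\CC\sqcup0))$.

\appendix

\section{Categorical background}\label{app}

We use the following general facts.

\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]

\item\label{fact:st} \emph{Stable categories} (\cite[\S\S1.1.4, 4.8.1]{HA}, \cite[\S\S3--4]{BGT}). The category $\St$ is semiadditive and presentably symmetric monoidal. Its forgetful functor to categories preserves filtered colimits and has a symmetric monoidal left adjoint $I\mapsto\kk\{I\}$. The objects of $I$ generate $\kk\{I\}$, with $\hom(a,b)=\kk\otimes\Sigma^\infty_+I(a,b)$, and $\kk\{I^\op\}\simeq\kk\{I\}^\op$. Ind-completion is symmetric monoidal and preserves colimits. It identifies exact linear functors between idempotent complete module categories with the linear functors between their Ind-completions that preserve colimits and compact objects.

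\item\label{fact:adj} \emph{The free adjunction} (\cite{SS}, \cite[\S3.3 and Theorem 4.4.18]{RV}). The 2-category $\Adj$ has the description recalled in \S\ref{sec:adj}. Every left adjoint 1-morphism in a 2-category extends, essentially uniquely, to a functor from $\Adj$. If the target is enriched in $\St$, then by change of enrichment \cite{GepH} this is the same as an enriched functor from $\Adj_\kk$.

\item\label{fact:yoneda} \emph{The Yoneda lemma} (\cite{Hin}). The category $\Fun(\Adj,\St)$ is a presentable $\St$-module, with colimits and tensors computed objectwise. Evaluation at $\id_p$ is an equivalence $\Hom(\Adj_\kk(p,-),\cC)\simeq\cC(p)$, natural in $p$ and $\cC$.

\item\label{fact:modules} \emph{Modules} (\cite[Theorems 4.8.4.1, 4.8.4.6, and 4.8.5.16]{HA}). Let $\cW$ be presentably symmetric monoidal, let $O$ be an algebra in $\cW$, and let $\cX$ be a presentable $\cW$-module. The assignment $P\mapsto P\otimes_O(-)$ identifies right $O$-modules in $\cX$ with colimit-preserving $\cW$-linear functors $\Mod_O(\cW)\to\cX$. The right adjoint of $P\otimes_O(-)$ is the enriched hom out of $P$, with counit given by evaluation. Moreover $\Mod_O(\cW)\otimes_\cW\cX\simeq\Mod_O(\cX)$, and $O\mapsto\Mod_O(\cW)$ is symmetric monoidal.

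\end{enumerate}

\end{document}
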